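\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lo}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title[Genuine Deformations and Orthogonal Nets]
{Euclidean Submanifolds with Genuine Isometric or Conformal Deformations in Higher Codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Sbrana--Cartan classification of deformable hypersurfaces to pairs of $n$-dimensional Euclidean submanifolds of arbitrary codimensions $p$ and $q$. A strongly genuine isometric pair either has common rulings of dimension greater than $n-p-q$ that are not tangent to its relative nullity, or is given by an explicit formula. The formula involves an orthogonal net in a pseudo-Euclidean space, Combescure transforms of that net, and a pair of dimension less than $3(p+q)/2$. The same holds for conformal pairs if $p+q\le n-3$ and $\min\{p,q\}\le 5$. In that range, every genuine conformal pair is a section of a Euclidean isometric pair with the same codimensions. As an application, we describe the hypersurfaces with a principal curvature of multiplicity $n-3$ that have a genuine conformal deformation in codimension two.
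\end{abstract}

\maketitle

\section{Introduction}

The hypersurfaces $f\colon M^n\to\R^{n+1}$ that can be deformed isometrically were found by Sbrana \cite{Sb} and Cartan \cite{Ca1}. Those that can be deformed conformally were found, for $n\geq5$, by Cartan \cite{Ca2}. Apart from the flat or conformally flat ones, they are of three kinds: they are built on a surface, they are ruled, or they envelop a special two-parameter congruence of hyperplanes or hyperspheres. See \cite{DFT1} and \cite{DT} for modern treatments.

To ask the same question in higher codimension, call two immersions $f\colon M^n\to\R^{n+p}$ and $g\colon M^n\to\R^{n+q}$ an \emph{isometric} or a \emph{conformal pair} if their induced metrics are equal or conformal, respectively. A pair is \emph{genuine} if on no open subset it is the restriction of a pair of higher dimension. Dajczer and Florit \cite{DF} in the isometric case, and Florit and Tojeiro \cite{FT} in the conformal one, proved that in low codimension a genuine pair has common rulings of dimension at least $n-p-q$. Florit and Guimar\~aes \cite{FG} allowed the extension to be singular along $M^n$. This leads to the notion of a \emph{strongly genuine} pair, for which they obtained the isometric estimate for all $p$ and $q$.

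These results give necessary conditions, and were intended as a first step towards a Sbrana--Cartan theory in higher codimension. That theory has been developed in a few cases. Hypersurfaces of rank two with genuine isometric deformations in codimension two were treated in \cite{DFT3}, and pairs of rank two with $p=q=2$ in \cite{FF}. Guajardo \cite{Gu} treated generic hypersurfaces of rank $q+1$ in codimension $q$. In the conformal realm, Chion and Tojeiro \cite{CT} solved the case $(p,q)=(1,2)$ for hypersurfaces with a principal curvature of multiplicity $n-2$, and left multiplicity $n-3$ open. For hypersurfaces, the answer in these works is a congruence on which a certain overdetermined system must have a solution.

In this paper we obtain the three classical alternatives for arbitrary codimensions, and we replace the overdetermined system by a parametrization. Our main result, Theorem \ref{t:main}, states that a strongly genuine pair either has rulings that go beyond its nullity, or is given by formula \eqref{e:theta} in terms of three data:
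\begin{itemize}
\item an orthogonal net $h$ in a pseudo-Euclidean space;
\item a family of Combescure transforms of $h$, which are solutions of a linear system;
\item a \emph{core}, which is either trivial or a pair of dimension less than $3(p+q)/2$.
\end{itemize}
The core plays the role of the surface in the surface-like class. No genericity is assumed. In particular, the pairs for which the estimate $n-p-q$ is attained are exactly those that come from \emph{orthogonal coordinate systems of $\R^{p,q}$} (Corollary \ref{c:min}).

We also show that the conformal problem is a case of the Euclidean isometric one. If $\{f_0,g_0\}$ is an isometric pair, then $f_0/|f_0|$ and $g_0/|g_0|$ form a conformal pair on the hypersurface $|f_0|+|g_0|=1$. By Theorem \ref{t:ell}, all genuine conformal pairs in the range of \cite{FT} arise in this way. This should be compared with the construction in \cite{FT}, which uses a Lorentzian target and shifts the codimensions. Theorem \ref{t:hyp} settles the case left open in \cite{CT}, ruled examples included. Corollary \ref{c:compact} shows that compactness, which forces rigidity in \cite{Sa} and \cite{FG}, does not do so in the conformal realm.

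Our method is to regard a pair as a null cone in a space of signature $(N+p,N+q)$. This is done for both realms in Section \ref{s:cones}. In Section \ref{s:triple} we construct null cones from the three data above. In Section \ref{s:red} we prove that every null cone without extra rulings is so obtained. The theorems are stated and proved in Section \ref{s:class}.

Several ingredients come from elsewhere. The passage between sections of a null cone is a form of the Pogorelov map \cite{Po}. Extending a pair along directions with null image is the technique of \cite{DF} and \cite{FG}. The data $(\F,\Omega)$ of Section \ref{s:triple} are those of the vectorial Ribaucour transformation \cite{LM,DFT2}. Commuting Hessians were used by Carlson and Toledo \cite{CaT} to describe integral manifolds in period domains of weight two. The algebra $\Z$ of Section \ref{s:red} is modelled on the center of a form in the sense of Harrison \cite{Ha}.

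Two questions are not addressed. We classify the ruled alternative only when the rank is maximal (Proposition \ref{p:max}). We also describe pairs, and do not compute the dimension of the set of deformations of a fixed $f$.

\section{Preliminaries}

We write $\R^{a,b}$ for $\R^{a+b}$ with an inner product having $a$ positive and $b$ negative squares, and set $\Lo^{m+1}=\R^{m,1}$. A subspace is \emph{null} if the inner product vanishes on it. The zero space counts as definite. A statement holds \emph{generically} if it holds near each point of an open dense subset. In proving such a statement we assume, without mention, that the tensors involved have constant rank.

Let $\Psi\colon\R^m\to\Lo^{m+2}$ be the standard isometric embedding into the future light cone. It identifies $\R^m$ with an open subset of the conformal sphere $\mathbb S^m$ of null lines. Let $\{f,g\}$ be a conformal pair with $\<\,,\>_g=\varphi^2\<\,,\>_f$. Then $F=\Psi\circ f$ and $G=\varphi^{-1}\Psi\circ g$ both induce $\<\,,\>=\<\,,\>_f$, and their second fundamental forms satisfy
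\begin{equation}\label{e:pos}
\<\alpha^F(X,Y),F\>=\<\alpha^G(X,Y),G\>=-\<X,Y\>.
\end{equation}
Moreover, if $X\perp Y$ then
\begin{equation}\label{e:off}
\alpha^F(X,Y)=\Psi_*\alpha^f(X,Y),\qquad \alpha^G(X,Y)\equiv\varphi^{-1}\Psi_*\alpha^g(X,Y)\mod G.
\end{equation}

A pair \emph{extends singularly} if $f$ and $g$ extend smoothly to a manifold $N\supset M$ of higher dimension, so that the extensions form a pair on $N\setminus M$ in the isometric case (as in \cite{FG}), and on a dense open subset of $N$ in the conformal case. A pair is \emph{strongly genuine} if it extends singularly on no open subset. Such a pair is genuine.

A \emph{ruling} of a pair is a submanifold $R\subset M$ that both $f$ and $g$ map onto open subsets of affine subspaces, or also of round spheres in the conformal case. It is \emph{proper} at $x$ if $\alpha^f(Z,X)\ne0$ or $\alpha^g(Z,X)\neq0$ for some $Z\in T_xR$ and $X\perp Z$. Thus the leaves of a common relative nullity are not proper. The pair is \emph{properly $d$-ruled} if through each point $x$ there passes a ruling of dimension at least $d$ that is proper at $x$.

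A bilinear form $\phi\colon T\times T'\to W$ into an inner product space is \emph{flat} if $\<\phi(X,v),\phi(Y,v')\>$ is symmetric in $X$ and $Y$. We denote by $\Sp(\phi)$ the span of its image, and by $\mathcal N(\phi)=\{v:\phi(\cdot,v)=0\}$ its nullity. A vector $X$ is \emph{regular} if $\phi_X=\phi(X,\cdot)$ has maximal rank. The next lemma is essentially due to Moore \cite{Mo}.

\begin{lemma}\label{l:moore}
Let $\phi$ be flat and let $X$ be regular. Then $\phi(T,\ker\phi_X)$ lies in the null subspace $\phi_X(T')\cap\phi_X(T')^\perp$. Moreover, $\ker\phi_X=\mathcal N(\phi)$ in each of the following cases:
\begin{enumerate}[(i)]
\item $W$ is definite, or $\phi_X$ is onto;
\item $\phi$ is symmetric, $W=\R^{1,q}$ and $\Sp(\phi)$ is nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is Moore's, and (i) follows from it. If (ii) fails, then each regular $X$ has some $Z\in\ker\phi_X$ with $\phi(\cdot,Z)=\omega\otimes\eta\ne0$, where $\eta$ is null and $\omega(X)=0$. Flatness gives $\<\phi,\eta\>=c\,\omega\otimes\omega$, and $c\ne0$ by nondegeneracy. Repeat this with a regular $X'$ such that $\omega(X')\ne0$. Then $\omega$ and $\omega'$ are independent, hence so are $\eta$ and $\eta'$, and $\<\eta,\eta'\>\ne0$. But flatness says that $\<\eta,\eta'\>\,\omega\otimes\omega'$ is symmetric, a contradiction.
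\end{proof}

We use two published results. The first is the case $\tau=0$ of the main local theorem of \cite{FG}. The second is part of Theorem 1 of \cite{FT}.

\begin{theorem}\label{t:FG}
Let $\{f,g\}$ be a strongly genuine isometric pair. Let $\beta=(\alpha^f,\alpha^g)$, with values in $N_fM\oplus N_gM$ endowed with the difference of the inner products. If $D\subset TM$ is a subbundle such that $\beta(TM,D)$ spans a null subspace, then generically there is a ruling through $x$ with tangent space $D(x)$.
\end{theorem}

\begin{theorem}\label{t:FT}
Let $\{f,g\}$ be a genuine conformal pair with $p+q\le n-3$ and $\min\{p,q\}\le5$. Then generically there is an integrable distribution $D$, whose leaves are rulings, of rank
$$
d\ge n-p-q+3\ell,\qquad \ell=\dim\operatorname{span}\{\alpha^f(Z,X):Z\in D,\ X\perp Z\}.
$$
Moreover, $|\alpha^g(Z,X)|=\varphi|\alpha^f(Z,X)|$ for $Z\in D$ and $X\perp Z$. If $\ell=0$, then $D$ consists of all $Z$ such that $\alpha^f(Z,\cdot)=\<Z,\cdot\>\alpha^f(T,T)$ and $\alpha^g(Z,\cdot)=\<Z,\cdot\>\alpha^g(T,T)$, where $T\in D$ is a unit vector.
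\end{theorem}

\section{Null cones associated to a pair}\label{s:cones}

In this section we show that isometric pairs of dimension $n+1$ and conformal pairs of dimension $n$ are sections of the same objects. We then read off from these objects whether a pair extends.

\subsection{Null cones and their sections}

Let $\T$ be a bundle of null subspaces of a pseudo-Euclidean space $\E$. We write $Xv$ for the derivative in $\E$ of a section $v$. The bundle is \emph{horizontal} if always $Xv\in\T^\perp$. In that case $(X,v)\mapsto Xv \bmod\T$ is a bilinear form with values in the nondegenerate bundle $W=\T^\perp/\T$. It is flat, as one sees by taking the exterior derivative of $\<dv,v'\>=0$.

A \emph{null cone} is an immersed submanifold $\Sigma\subset\E$ whose tangent spaces are null and contain the position vector. Its tangent bundle $\T$ is horizontal, because the Christoffel symbols of the zero metric vanish. The resulting flat form $\beta\colon\T\times\T\to W$ is symmetric.

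The nullity $\K=\mathcal N(\beta)$ is the kernel of the differential of the Gauss map, and it contains the position vector. Where $\K$ has constant rank, $\T$ is constant along its leaves. So is $\K$: if $v$ and $T$ are sections of $\K$, then $X(Tv)=T(Xv)+[X,T]v\in\T$ for every $X$. Hence the leaves are open subsets of linear subspaces, and we regard $\T$, $\K$ and $W$ as bundles over the local leaf space $L$.

Now let $\E=\Lo^{m+p+1}\times\Lo^{m+q+1}$, with
$$
|(y,t;\tilde y,\tilde t)|^2=|y|^2-t^2-|\tilde y|^2+\tilde t^2,
$$
and let $\dim\Sigma=m+1$. Then $W$ has signature $(p,q)$. On $\Sigma\cap\{t+\tilde t=1\}$ we have $|dy|^2=|d\tilde y|^2$. A tangent vector of this section with $dy=0$ is a multiple of $(0,1;0,-1)$. It is also orthogonal to the position vector, so it vanishes. Thus $f_0=y$ and $g_0=\tilde y$ form an isometric pair of dimension $m$, the \emph{isometric section} of $\Sigma$.

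Conversely, every isometric pair is the section of the null cone over $(f_0,t;g_0,\tilde t)$, where
$$
t+\tilde t=1,\qquad t-\tilde t=|f_0|^2-|g_0|^2 .
$$
Dropping $t$ and $\tilde t$ identifies $W$ with $N_{f_0}\oplus N_{g_0}$, and $\beta$ with $(\alpha^{f_0},\alpha^{g_0})$.

Next let $m=n+1$. Suppose that $\Sigma$ meets the hypersurface $|y|^2=t^2$ transversally at a point $P=(F,G)$ whose components are future null vectors. The nearby rays in the intersection form a manifold $M^n$. We need the following remark.
\begin{quote}
$(*)$ Let $\mathcal R$ be a null subspace that contains $P$ and is not orthogonal to $(F,0)$. Then both projections are injective on $\mathcal R$, with Lorentzian image.
\end{quote}
Indeed, if $(0,G')\in\mathcal R$ then $G'$ is null and orthogonal to $G$, so $G'=cG$. Since $\mathcal R$ is orthogonal to $P$ but not to $(F,0)$, it is not orthogonal to $(0,G)$, and so $c=0$. The image contains a null vector and a vector not orthogonal to it, hence it is Lorentzian.

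By $(*)$ for $\mathcal R=\T$, the lines $[F]$ and $[G]$ define a conformal pair on $M^n$, the \emph{conformal section} of $\Sigma$. In terms of the isometric section it is
\begin{equation}\label{e:ell}
M^n=\{|f_0|+|g_0|=1\},\qquad f=\frac{f_0}{|f_0|}\in\mathbb S^{n+p},\qquad g=\frac{g_0}{|g_0|}\in\mathbb S^{n+q}.
\end{equation}

\subsection{Filling a conformal pair}

\begin{proposition}\label{p:fill}
A pair as in Theorem \ref{t:FT} is generically the conformal section of a null cone $\Sigma^{n+2}$. If $\ell=0$, the nullity of $\Sigma$ has constant dimension $d+2$, and its leaves meet $M^n$ along the leaves of $D$.
\end{proposition}

\begin{proof}
Set $P=(F,G)$. Since $d\geq3$, Liouville's theorem shows that $G$ and $F$ differ on each leaf $\sigma$ of $D$ by a linear isometry. So $P(\sigma)$ spans a null subspace $\K_\sigma$ of dimension $d+2$. The first projection endows $\K_\sigma$ with a Lorentzian product $\<\,,\>_1$, and the rays through $P(\sigma)$ fill an open subset of its light cone. We claim that the natural map of the bundle $\K\to L=M/D$ into $\E$ induces the zero metric.

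Fix $X\in TL$. The form $\<Xv,v'\>$ on $\K$ is tensorial and skew-symmetric, so it equals $\<\Lambda v,v'\>_1$ for a skew operator $\Lambda$. It vanishes if $v=P(x)$ and $\<v,v'\>_1=0$, because the cone over $P(M)$ is null. Hence every $P(x)$, $x\in\sigma$, is an eigenvector of $\Lambda$. So $\Lambda$ is scalar, and therefore zero.

It follows that $\<Xv,Xv\>$ is a quadratic form on $\K$. It vanishes on an open subset of the light cone, so it equals $\kappa\<v,v\>_1$ for some $\kappa$. Lift $X$ to $D^\perp$ and take $v=P_*Z$ with $Z\in D$ of unit length. By \eqref{e:off} and Theorem \ref{t:FT},
$$
\kappa=|\alpha^f(X,Z)|^2-\varphi^{-2}|\alpha^g(X,Z)|^2=0,
$$
and the claim follows. The map is an immersion along the cone over $P(M)$, since $\K$ is transversal to the light cone. This gives $\Sigma$.

Let $\ell=0$. For $Z\in D$ and $X\perp D$, \eqref{e:off} gives $X(P_*Z)\equiv(0,\mu G)$ modulo $P_*TM$. This vector is orthogonal to $\K$, so $\mu=0$. Hence $\T=\K+P_*TM$ is constant along $\sigma$. Thus $Xv\in\T$ for $v\in P(\sigma)$, and by linearity for all $v\in\K$. So $\K$ is contained in the nullity.

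Conversely, let $P_*Z$ lie in the nullity, and let $T\in D$ be a unit vector. Then $(\alpha^F,\alpha^G)(X,Z)$ is a combination of $P$ and $(\alpha^F,\alpha^G)(T,T)$. By \eqref{e:pos} the coefficient of the latter is $\<X,Z\>$. Therefore $Z\in D$.
\end{proof}

\subsection{Characterizing extensions}

\begin{lemma}\label{l:null}
In Proposition \ref{p:fill} let $\ell=0$. Suppose that $Z$ is a section of $\T$ over $L$, nowhere in $\K$, such that $\beta(\cdot,Z)$ has null image. Then on some open subset the pair either extends singularly or is properly $(d+1)$-ruled.
\end{lemma}

\begin{proof}
The bundle $\K'=\K\oplus\R Z$ is Lorentzian by $(*)$. Its null lines form a bundle $N^{n+1}\supset M^n$ of $(d+1)$-spheres over $L$. Let $\iota$ be the natural map of $N$ into the projective space of $\E$. The derivatives of sections of $\K'$ lie in the preimage of $\beta(TL,Z)$ in $\T^\perp$, which is a null subspace. By $(*)$, the two projections form a conformal pair wherever $\iota$ is an immersion.

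If $\iota$ is an immersion at some point, then it is one on a dense open subset of the nearby fibers, because it is analytic along each fiber. This is a singular extension. Otherwise $\iota$ has constant rank $n$ near $M$, so locally it has the same image as $\iota|_M$. The fibers of $N$ then give rulings. They strictly contain the leaves of $D$, so they are proper by the last assertion of Theorem \ref{t:FT}.
\end{proof}

\begin{lemma}\label{l:gen}
Let $\Sigma$ be a null cone for which $\Sp(\beta)^\perp$ is definite. Then its isometric section is strongly genuine. So is its conformal section, provided that $\K$ has constant dimension at least three.
\end{lemma}

\begin{proof}
The first assertion is in \cite{FG}, and we adapt the argument. Given a singular extension, approximate $M$ by submanifolds of $N$ that pass through regular points, and take a unit normal to them in $N$. In the limit we obtain, at any point of $M$, unit normals $\xi$ of $f$ and $\tilde\xi$ of $g$ whose shape operators are related. In the isometric case $A_\xi=A_{\tilde\xi}$, so $(\xi,\tilde\xi)$ is a null vector of $\Sp(\beta)^\perp$, which is impossible.

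In the conformal case $A_\xi-\varphi A_{\tilde\xi}=\mu I$ for some $\mu$. Then $\eta=(\Psi_*\xi+\mu F,\Psi_*\tilde\xi)$ is null. It is orthogonal to $(F,0)$, to $P$, and to the first and second derivatives of $P$. As $\dim\K\ge3$, there is a unit vector field $T$ with $P_*T\in\K$. The vector $T(P_*T)$ lies in $\T$, and by \eqref{e:pos} it is not tangent to the light cone. Hence $\eta\in\T^\perp$. Also $\eta\notin\T$, for otherwise $\eta\in\R P+P_*TM$.

The bundle $\K$ cannot be tangent to the light cone on an open subset of $M$, since then $T(P_*T)\in\K$. At a point where it is transversal, $\beta(TM,TM)$ spans $\Sp(\beta)$. There $\eta$ gives a nonzero null vector of $\Sp(\beta)^\perp$, a contradiction.
\end{proof}

\section{The triple $(h,\F,\Sigma_0)$}\label{s:triple}

The aim of this section is to construct null cones. Let $V$ be a vector space and $W_0$ a pseudo-Euclidean space. A \emph{triple} consists of:
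\begin{enumerate}[(a)]
\item an immersion $h\colon B^j\to W_0$ with nondegenerate metric and flat normal bundle, together with a parallel isometry $\xi$ of a fixed space $W_1$ onto its normal spaces;
\item a map $\F\colon B\to\operatorname{Hom}(V,W_0)$ such that $\F x_0=h$ for some $x_0\in V$ and $d(\F x)=h_*\Phi_x$ for all $x\in V$, where the tensors $\Phi_x$ are self-adjoint and commute with each other;
\item a null cone $\Sigma_0\subset W_1$, the \emph{core}, which may be $\{0\}$.
\end{enumerate}
Thus each $\F x$ is a Combescure transform of $h$.

We call $h$ an \emph{orthogonal net} if there are coordinates $u_1,\dots,u_j$, some of which may occur in complex conjugate pairs, that diagonalize its metric, its second fundamental form and all the $\Phi_x$. The normal bundle is then automatically flat. If $j=\dim W_0$, a net is an orthogonal coordinate system.

By (b), the form $\F^td\F$ is closed. So there is a map $\Omega\colon B\to\operatorname{Hom}(V,V^*)$, unique up to a skew-symmetric constant, with
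\begin{equation}\label{e:omega}
d\Omega=\F^td\F,\qquad \Omega+\Omega^t=\F^t\F .
\end{equation}
Endow $\E=V\oplus W_0\oplus V^*$ with the quadratic form $|(x,a,\lambda)|^2=|a|^2+2\lambda(x)$, and set
$$
v_x=(x,\F x,-\Omega x),\qquad \hat a=(0,a,-\F^ta),\qquad x\in V,\ a\in W_0 .
$$
The second equation in \eqref{e:omega} says that $\V=\{v_x:x\in V\}$ is null, and the first that it is horizontal. The map $a\mapsto\hat a$ identifies $W_0$ isometrically with $\V^\perp/\V$.

For $u\in B$, $x\in V$ and $c\in W_1$, define $\Theta=v_x+\widehat{\xi c}$, that is,
\begin{equation}\label{e:theta}
\Theta(u,x,c)=\big(x,\ \F x+\xi c,\ -\Omega x-\F^t\xi c\big).
\end{equation}
Let $A$ denote the shape operators of $h$. Since $d\F^t$ vanishes on normal vectors,
\begin{equation}\label{e:dtheta}
d\Theta=v_{dx}+\big(h_*(\Phi_x-A_{\xi c})\,du+\xi\,dc\big)^{\wedge}.
\end{equation}
The triple is \emph{regular} if the equation
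\begin{equation}\label{e:crit}
\Phi_x=A_{\xi c}\quad\text{at }u
\end{equation}
is solved by a submersion $u=u(x,c)$, constant along rays, from an open subset of $V\times\Sigma_0$ to $B$.

\begin{proposition}\label{p:constr}
For a regular triple, $\Theta(u(x,c),x,c)$ parametrizes a null cone $\Sigma$. If $\beta_0$ denotes the flat form of $\Sigma_0$, then $\Sp(\beta)^\perp$ is isometric to $\Sp(\beta_0)^\perp$. If $\Sigma_0=\{0\}$, the nullity of $\Sigma$ has codimension $j$, and $\Sp(\beta)^\perp$ is isometric to the normal space of $h$.
\end{proposition}

\begin{proof}
By \eqref{e:dtheta} and \eqref{e:crit}, the map is an immersion with null tangent space $\T=\V\oplus(\xi T\Sigma_0)^\wedge$. Hence $W=h_*TB\oplus\xi(T\Sigma_0^\perp/T\Sigma_0)$. For $x'\in V$ and $c'\in T\Sigma_0$, \eqref{e:dtheta} gives
\begin{equation}\label{e:beta}
\beta\big(Y,v_{x'}+\widehat{\xi c'}\big)=h_*(\Phi_{x'}-A_{\xi c'})u_*Y+\xi\beta_0(c_*Y,c').
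\end{equation}
Taking $(x',c')=(x_0,0)$ shows that $\Sp(\beta)=h_*TB\oplus\xi\,\Sp(\beta_0)$. If $\Sigma_0=\{0\}$, it also shows that $\K=\ker u_*$.
\end{proof}

We call $\Sigma$ the \emph{cone of the triple}. Each linear isometry of $\E$ onto a product of two Lorentzian spaces as in Section \ref{s:cones} turns its sections into pairs.

For a net, regularity is easy to arrange. The eigenvalues $\theta_i(u,x,c)$ of the Codazzi tensor $\Phi_x-A_{\xi c}$ are linear in $(x,c)$, and they satisfy
\begin{equation}\label{e:comb}
\partial_l\theta_i=\Gamma^i_{il}(\theta_l-\theta_i),\qquad l\ne i .
\end{equation}
So at a solution of \eqref{e:crit} the matrix $(\partial_l\theta_i)$ is diagonal. By the implicit function theorem, the triple is regular if all $\partial_i\theta_i\neq0$ and the linear forms $\theta_i$ are independent on $V\times T\Sigma_0$. Conversely, regularity forces $\partial_i\theta_i\ne0$, because $\theta_i(u,x_0,0)=1$. When $\Sigma_0=\{0\}$, \eqref{e:beta} becomes
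\begin{equation}\label{e:diag}
\beta=-\sum_i(\partial_i\theta_i)\,du_i^2\;\partial_ih .
\end{equation}
If the coordinates are real, each $\theta_i$ in \eqref{e:comb} can be prescribed freely along the $i$-th coordinate axis \cite{Da}. Hence every real net belongs to regular triples as soon as $\dim V>j$.

The next lemma recognizes the cone of a triple. Let $\V$ be a bundle of null subspaces of $\E$, and let $V$ be one of its fibers. We can write $\E=V\oplus W_0\oplus V^*$ as above. The nearby fibers are then graphs $\{v_x\}$, for unique maps $\F$ and $\Omega$ with $\Omega+\Omega^t=\F^t\F$.

\begin{lemma}\label{l:recog}
Let $\Sigma$ be a null cone and let $u\colon\Sigma\to B$ be a submersion that is constant along rays. Let $\V\subset\T$ be a subbundle that depends only on $u$, and suppose that its map $\F$ satisfies \textup{(a)} and \textup{(b)}. Then $\Sigma$ is locally the cone of a regular triple with $\dim\Sigma_0=\operatorname{rank}\T-\operatorname{rank}\V$.
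\end{lemma}

\begin{proof}
The derivatives of sections of $\V$ lie in $\T^\perp\subset\V^\perp$, so \eqref{e:omega} holds. Since $\T$ is orthogonal to $\V$ and to $dv_{x_0}$, the subspace $\T/\V$ of $W_0$ is normal to $h$. The position vector lies in $\T$, so it can be written as $\Theta(u,x,c)$ for unique smooth functions $x$ and $c$ on $\Sigma$.

Now $d\Theta$ takes values in $\T$, and $u$ is a submersion. Therefore \eqref{e:dtheta} yields \eqref{e:crit}, and it shows that $\xi\,dc$ has image $\T/\V$. Thus $c$ has constant rank and its image is a null cone $\Sigma_0$. By \eqref{e:dtheta} again, $(x,c)$ is a local diffeomorphism onto an open subset of $V\times\Sigma_0$.
\end{proof}

\begin{proposition}\label{p:max}
Let $\Sigma$ be a null cone for which $W$ has signature $(p,q)$ and some $\beta_X$ is onto $W$. Then $\Sigma$ is locally the cone of a regular triple in which $\Sigma_0=\{0\}$, $h$ is the identity of an open subset of $\R^{p,q}$, and $\F x=\operatorname{grad}\psi_x$ for functions $\psi_x$ with pairwise commuting Hessians.
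\end{proposition}

\begin{proof}
By Lemma \ref{l:moore}, $\K$ has codimension $p+q$. Take $\V=\T$ and $B=L$, so that $\beta(\cdot,v_x)=d(\F x)$. For a suitable $x_0$, the map $h=\F x_0$ is a local diffeomorphism onto an open subset of $W_0=\R^{p,q}$. Flatness of $\beta$ says that $\<\Phi_xX,\Phi_{x'}Y\>$ is symmetric in $X$ and $Y$. Taking $x'=x_0$ shows that $\Phi_x$ is self-adjoint, hence a Hessian. It follows that the $\Phi_x$ commute, and Lemma \ref{l:recog} applies.
\end{proof}

\section{The Reduction}\label{s:red}

This section is devoted to the proof of the following result.

\begin{proposition}\label{p:red}
Let $\Sigma$ be a null cone whose nullity has constant codimension $k$, and let $w=\operatorname{rank}W$. Assume that
\begin{quote}
\textup{(H)} over no open subset of $L$ is there a section $Z$ of $\T$, nowhere in $\K$, such that $\beta(\cdot,Z)$ has null image.
\end{quote}
Then $k\le w$. Over an open dense subset of $L$, the cone $\Sigma$ is locally that of a regular triple in which $h$ is an orthogonal net and either
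$$
\Sigma_0=\{0\}\ \text{ and }\ j=k,\qquad\text{or}\qquad 3\le\dim\Sigma_0\le\tfrac32(w-j-1).
$$
If $k=w$, the first case occurs.
\end{proposition}

Fix a local section $\sigma\colon L\to\Sigma$, and identify $TL$ with $\T/\K$ by $X\mapsto X\sigma$. Write $\bar v\in TL$ for the class of $v\in\T$. Then $\beta$ becomes a symmetric form on $TL$, and $Xv\equiv\beta(X,\bar v)$ modulo $\T$ for every section $v$ of $\T$. By flatness, the tensor
$$
Q(X,Y,Z,Z')=\<\beta(X,Y),\beta(Z,Z')\>
$$
is totally symmetric. Define
$$
\Z=\{C\in\operatorname{End}(TL):\beta(CX,Y)=\beta(X,CY)\text{ for all }X,Y\}.
$$
From now on all bundles are complexified.

\begin{lemma}\label{l:blocks}
Generically $k\le w$, and there is a smooth splitting $TL=\bigoplus T_\mu$ into blocks, permuted by conjugation, with the following properties.
\begin{enumerate}[(i)]
\item $\beta(T_\mu,T_\nu)=0$ for $\mu\ne\nu$, and the spaces $W_\mu=\operatorname{span}\beta(T_\mu,T_\mu)$ are mutually orthogonal.
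\item If $Z\in T_\mu$ and $\beta(T_\mu,Z)\perp W_\mu$, then $Z=0$.
\item Every endomorphism of $T_\mu$ that is symmetric for $\beta$ is scalar.
\item If $k=w$, all blocks are lines.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{l:moore} and (H), $\beta_X$ is injective for regular $X$, so $k\le w$. Also by (H), $Q(Z,\cdot,\cdot,\cdot)=0$ implies $Z=0$. An element of $\Z$ can be moved from any slot of $Q$ to any other. Hence, for $C,C'\in\Z$,
$$
Q(CC'X,Y,Z,\cdot)=Q(X,CY,C'Z,\cdot)=Q(C'CX,Y,Z,\cdot).
$$
So the elements of $\Z$ commute, and then $\Z$ is an algebra.

The nilradical of $\Z$ is the kernel of its trace form, so generically it is a smooth real subbundle. If it were nonzero, there would be a real local section $C\ne0$ of $\Z$ with $C^2=0$. Then
$$
\<\beta(X,CY),\beta(X',CY)\>=Q(X,X',C^2Y,Y)=0,
$$
contrary to (H). Thus $\Z$ is a product of copies of $\mathbb C$. Let the $T_\mu$ be the images of its primitive idempotents. Then (i), (ii) and (iii) are immediate.

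If $k=w$, set $C_Y=\beta_X^{-1}\beta_Y$ for a fixed regular $X$. The expression
$$
\<\beta(C_YZ,Z'),\beta(X,Z'')\>=Q(Y,Z,Z',Z'')
$$
is symmetric in $Z$ and $Z'$, and $\beta_X$ is onto. So $C_Y\in\Z$. Since $C_YX=Y$, we get $\dim\Z\geq k$, which proves (iv).
\end{proof}

A subscript $\mu$ will denote the component in $T_\mu$.

\begin{lemma}\label{l:der}
All the distributions $T_\mu+T_\nu$ are involutive. Let $v$ be a section of $\T$ with $\bar v_\mu=\bar v_\nu=0$, and let $Y\in T_\nu$. Then $Yv\in\T$, and
$$
(\overline{Yv})_\mu=0\ \text{ if }\mu\ne\nu,\qquad (\overline{Yv})_\nu=\lambda_\nu(v)Y,
$$
where $\lambda_\nu$ is a linear form on $\{v\in\T:\bar v_\nu=0\}$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be sections of $T_\mu$ and $T_\nu$. Both $Xv$ and $Yv$ lie in $\T$. Reducing $X(Yv)-Y(Xv)=[X,Y]v$ modulo $\T$ gives
\begin{equation}\label{e:cod}
\beta(X,\overline{Yv})-\beta(Y,\overline{Xv})=\beta([X,Y],\bar v).
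\end{equation}
The left side lies in $W_\mu+W_\nu$. Let $\bar v$ range over a block $T_\rho$ with $\rho\ne\mu,\nu$. By parts (i) and (ii) of Lemma \ref{l:blocks}, $[X,Y]_\rho=0$. This proves involutivity, and shows that the right side of \eqref{e:cod} always vanishes.

If $\mu\neq\nu$, it follows that $\beta(T_\mu,\overline{Yv})\perp W_\mu$, so $(\overline{Yv})_\mu=0$. If $\mu=\nu$, it follows that $Y\mapsto(\overline{Yv})_\nu$ is symmetric for $\beta$, hence scalar. The scalar is tensorial in $v$ because $\bar v_\nu=0$.
\end{proof}

Call a block \emph{large} if its dimension is at least two. Let $T''$ be the sum of the large blocks, and let $k''$ be its dimension. Let $T'$ be the sum of the remaining blocks $T_1,T_2,\dots$. Both sums are real and involutive, so locally $L=L'\times L''$.

By Lemma \ref{l:der}, each $T_i$ is invariant under the flows of vector fields lifted from $L''$. In the same way, $L'$ is a product of one-dimensional factors and of two-dimensional factors, each of the latter with a fixed complex structure. Taking isothermal coordinates on these, we obtain real or complex conjugate coordinates $u_i$ on $L'$ with $T_i=\mathbb C\,\partial_i$. Each $W_i$ is a non-null line, by part (ii) of Lemma \ref{l:blocks}.

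Set
$$
\T'=\{v\in\T:\bar v\in T'\},\qquad \V=\{v\in\T':\lambda_\nu(v)=0\text{ for all large }T_\nu\}.
$$
These bundles are real. If $k''=0$, then $\V=\T$. Otherwise, there are at most $k''/2$ large blocks, and $\lambda_\nu(\sigma)=1$ for each of them. So in that case
\begin{equation}\label{e:rank}
3\le\operatorname{rank}\T-\operatorname{rank}\V\le\tfrac32k''.
\end{equation}

\begin{lemma}\label{l:const}
The bundle $\V$ is constant along $L''$. A fixed vector that lies in $\T$ along a whole leaf of $T''$ lies in $\V$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:der}, if $v$ is a section of $\T'$ and $Y$ lies in a large block $T_\nu$, then $Yv\in\T$ and $\overline{Yv}\equiv\lambda_\nu(v)Y$ modulo $T'$. Now let $v$ be a section of $\V$, so that $Yv\in\T'$ for all $Y\in T''$. Let $X$ and $Y$ be sections of large blocks $T_\mu$ and $T_\nu$. Since $X(Yv)-Y(Xv)=[X,Y]v\in\T'$, we obtain
$$
\lambda_\mu(Yv)X=\lambda_\nu(Xv)Y .
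$$
As $T_\mu$ is large, we can take $X$ independent of $Y$. So $\lambda_\mu(Yv)=0$, that is, $Yv\in\V$.

For the second assertion, a fixed vector $v\in\T$ satisfies $\beta(T'',\bar v)=0$. Hence $v\in\T'$, and clearly $\lambda_\nu(v)=0$ for all large $T_\nu$.
\end{proof}

Write $\V=\{v_x\}$ as in Section \ref{s:triple}. By Lemma \ref{l:const}, the maps $\F$ and $\Omega$ are defined on $L'$.

\begin{lemma}\label{l:net}
Generically, $\F$ depends on $j$ of the coordinates $u_i$, and as a function of these it satisfies \textup{(a)} and \textup{(b)}, with $h$ an orthogonal net. If $k''=0$, then $j=k$.
\end{lemma}

\begin{proof}
The vector $\partial_iv_x=(\partial_i\F x)^\wedge$ lies in $\T^\perp$, and its class lies in the non-null line $W_i$. It is constant along $L''$, and so is its length. If its class vanishes at one point of a leaf of $T''$, its length is zero, and so the class vanishes along the whole leaf. Then $\partial_iv_x\in\V$ by Lemma \ref{l:const}, that is, $\partial_i\F x=0$.

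Therefore each $\partial_i\F$ has rank at most one, with non-null image, and these images are mutually orthogonal. Discard the coordinates with $\partial_i\F\equiv0$. There are none if $\V=\T$. Choose a real $x_0$ with $\partial_i\F x_0\ne0$ for the remaining $j$ coordinates. Then $h=\F x_0$ is an immersion with diagonal nondegenerate metric, and $d(\F x)=h_*\Phi_x$ with $\Phi_x$ diagonal.

It remains to diagonalize the second fundamental form of $h$. Let $i\ne l$ and $v=v_{x_0}$, and take a section $v'$ of $\T$ with $\bar v'=\bar v_i$. Then $\partial_lv'$ and $\partial_i(v-v')$ lie in $\T$. So the class of
$$
\partial_l\partial_iv=\partial_l\partial_i(v-v')+\partial_i\partial_lv'
$$
modulo $\T$ lies in $W_l+W_i$. Thus $\partial_l\partial_iv=a\,\partial_iv+b\,\partial_lv+\tau$ with $\tau\in\T$. Taking inner products with $\partial_iv$ and $\partial_lv$ shows that $a$ and $b$ are constant along $L''$. Hence so is $\tau$, and $\tau\in\V$ by Lemma \ref{l:const}. The $V$-component of $\tau$ is zero, so $\tau=0$. We conclude that $\partial_l\partial_ih=a\,\partial_ih+b\,\partial_lh$.
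\end{proof}

\begin{proof}[Proof of Proposition \ref{p:red}]
By Lemmas \ref{l:net} and \ref{l:recog}, $\Sigma$ is the cone of a regular triple with $\dim\Sigma_0=\operatorname{rank}\T-\operatorname{rank}\V$. If $k''=0$, we are in the first case. If $k''>0$, then $k<w$ by part (iv) of Lemma \ref{l:blocks}. So $k''\le w-j-1$, and \eqref{e:rank} gives the second case.
\end{proof}

\section{The Classification}\label{s:class}

We can now state and prove the main result.

\begin{theorem}\label{t:main}
Let $f\colon M^n\to\R^{n+p}$ and $g\colon M^n\to\R^{n+q}$ form a strongly genuine pair. Assume that the pair is isometric, or that it is conformal with $p+q\le n-3$ and $\min\{p,q\}\le5$. Then each point of an open dense subset of $M^n$ has a neighborhood on which one of the following holds.
\begin{enumerate}[(i)]
\item The pair is properly $(n-p-q+1)$-ruled.
\item The pair is a section of the cone \eqref{e:theta} of a regular triple in which $\Sigma_0=\{0\}$ and $h$ is an orthogonal net in $\R^{p,q}$ with definite normal bundle.
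\item The pair is a section of the cone \eqref{e:theta} of a regular triple in which $h$ is an orthogonal net of dimension $j$ and $3\le\dim\Sigma_0\le\frac32(p+q-j-1)$.
\end{enumerate}

Conversely, the sections of the cone of any regular triple are isometric or conformal pairs. Those in \textup{(ii)} are strongly genuine. So are those in \textup{(iii)} if $\Sp(\beta_0)^\perp$ is definite. In the conformal case, these two assertions assume that the nullity of the cone has constant dimension at least three, which is automatic in \textup{(ii)} when $p+q<n$.
\end{theorem}

\begin{proof}
It suffices to work on an open set in which no open subset satisfies (i). We claim that there the pair is generically a section of a null cone that satisfies (H).

In the isometric case, take the null cone of the pair, and let $\Delta$ be the common relative nullity. Suppose that $\ker\beta_X\ne\Delta$ for regular $X$ on an open set. Then $\beta_X$ is not onto, by Lemma \ref{l:moore}, so $\dim\ker\beta_X>n-p-q$. Theorem \ref{t:FG} for $D=\ker\beta_X$ then gives (i). Hence $\dim\Delta\geq n-p-q$. A section $Z$ as in (H) would now give (i), by Theorem \ref{t:FG} for $D=\Delta\oplus\R Z$.

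In the conformal case, $\ell>0$ in Theorem \ref{t:FT} would give (i). So $\ell=0$, and the cone of Proposition \ref{p:fill} satisfies (H) by Lemma \ref{l:null}. This proves the claim.

In both cases $M^n$ submerses onto $L$, so Proposition \ref{p:red} applies over an open dense subset of $M^n$. Suppose that $\Sigma_0=\{0\}$, so that $W_0=\R^{p,q}$. If the normal space of $h$ contained a null line, we could take that line as core. The new triple would be regular by the implicit function theorem, and its section would extend the pair. So the normal bundle is definite.

The converse follows from Proposition \ref{p:constr} and Lemma \ref{l:gen}.
\end{proof}

The core is the cone of an isometric pair of dimension $\dim\Sigma_0-1$, whatever the value of $n$. Any null cone can serve as a core, as one sees by taking $j=0$. So this part of the problem cannot be removed: it contains, for instance, the isometric deformation of surfaces in $\R^4$.

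For $(p,q)=(1,2)$, case (iii) forces $j=0$ and $\dim\Sigma_0=3$, which is the surface-like situation. In case (ii), $h$ is a curve, a surface parametrized by lines of curvature, or a triply orthogonal system in $\R^{1,2}$. Surfaces give a nullity of codimension two, as in \cite{DFT3} and \cite{CT}. Every nondegenerate surface of $\R^{1,2}$ with distinct real principal curvatures produces examples.

Next we characterize equality in the estimates of \cite{FG} and \cite{FT}.

\begin{corollary}\label{c:min}
Let $\{f,g\}$ be as in Theorem \ref{t:main}, and assume that on no open subset does a ruling of dimension greater than $n-p-q$ pass through every point. Then the pair is generically a section of the cone of a regular triple in which $\Sigma_0=\{0\}$ and $h$ is an orthogonal coordinate system of $\R^{p,q}$. Conversely, if $p+q<n$, every such section is strongly genuine, and generically it has no ruling of dimension greater than $n-p-q$.
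\end{corollary}

\begin{proof}
The leaves of the nullity give rulings of dimension $n-k$. So $k=p+q$ in Proposition \ref{p:red}, and the first assertion follows.

For the converse, in the conformal case we work on the open dense set where $\K$ is transversal to the light cone. On the tangent space of a ruling, $\beta$ vanishes in the isometric case, and it is the metric times a fixed vector in the conformal case. If the ruling has dimension at least two, \eqref{e:diag} shows that all the $du_i$ vanish on it. So it lies in a leaf of the nullity.
\end{proof}

The remaining classification results assume only that the pair is genuine. The first is Proposition \ref{p:fill}, read through \eqref{e:ell}.

\begin{theorem}\label{t:ell}
Let $f\colon M^n\to\mathbb S^{n+p}$ and $g\colon M^n\to\mathbb S^{n+q}$ form a genuine conformal pair, with $p+q\le n-3$ and $\min\{p,q\}\le5$. Then generically there is an isometric pair $f_0\colon N^{n+1}\to\R^{n+p+1}$, $g_0\colon N^{n+1}\to\R^{n+q+1}$ such that
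$$
M^n=\{|f_0|+|g_0|=1\},\qquad f=f_0/|f_0|,\qquad g=g_0/|g_0| .
$$
Conversely, these formulas define a conformal pair for any isometric pair, wherever $f_0\neq0$, $g_0\ne0$ and the level set is regular.
\end{theorem}

For $q=2$, the next theorem answers the question left open in \cite{CT}.

\begin{theorem}\label{t:hyp}
Let $q\le4$ and $n\ge q+4$. Let $f\colon M^n\to\R^{n+1}$ be a hypersurface whose principal curvatures all have multiplicity at most $n-q-1$, and let $g\colon M^n\to\R^{n+q}$ be a genuine conformal deformation of $f$. Then the pair is generically the conformal section of a cone
$$
\big\{(x,\ \operatorname{grad}\psi_x(u),\ -\Omega(u)x):\operatorname{Hess}\psi_x(u)=0\big\}.
$$
Here $\psi_x$, $x\in\R^{n+2}$, is a linear family of functions on an open subset of $\R^{1,q}$, with commuting Hessians, that contains $|u|^2/2$ and defines a regular triple. Conversely, every conformal section of such a cone is a genuine pair.
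\end{theorem}

\begin{proof}
In Theorem \ref{t:FT}, the form $\<(A-\lambda I)\,\cdot,\cdot\>$ vanishes on $D\times D$ for some $\lambda$, where $A$ is the shape operator of $f$. If $\ell>0$, its rank would be at most $2(n-d)\le2(q-2)\le q$, contrary to the hypothesis. So $\ell=0$, $D=\ker(A-\lambda I)$, and the cone of Proposition \ref{p:fill} has $k=q+1$. That form is a component of $\beta$, and it is nondegenerate on $TL$. Hence
\begin{equation}\label{e:iso}
\beta(R,R)=0\quad\text{implies}\quad\dim R\le(q+1)/2<3
\end{equation}
for every subspace $R\subset TL$. By Lemma \ref{l:moore}(ii) and Proposition \ref{p:max}, it suffices to show that $\Sp(\beta)$ is generically nondegenerate.

Otherwise, on an open set its radical is spanned by the class of a section $\eta$ of $\T^\perp$. The bundle $\hat\T=\T\oplus\R\eta$ is null and horizontal. Its flat form $\phi$ takes values in a definite bundle of rank $q-1$. By Lemma \ref{l:moore}, $\hat\K=\mathcal N(\phi)$ has codimension at most $q-1$ in $\hat\T$, so $\dim\hat\K/\K\ge3$. If a section $v$ of $\hat\K$ were not in $\T$, the spaces $\K\oplus\R v$ would sweep out a larger null cone, whose section would extend the pair. So $\hat\K\subset\T$, and $R=\hat\K/\K$ is a subspace of $TL$.

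For $Z\in R$ we have $\beta(\cdot,Z)=b_Z\otimes\eta$, and the map $Z\mapsto b_Z$ is injective. For a section $v$ of $\hat\K$,
\begin{equation}\label{e:last}
\phi(X,Yv)=\phi(Y,Xv).
\end{equation}
Let $W'$ be the span of $\phi(TL,\T)$, and let $a$ be the component of $\phi(\cdot,\eta)$ orthogonal to $W'$. By \eqref{e:last}, $a\wedge b_Z=0$ for all $Z\in R$, so $a=0$.

Now let $Y\in R$. Then $\phi(Y,\T)=0$ by the symmetry of $\beta$, and so $\phi(Y,\eta)\perp W'$ by flatness. Since $a=0$, we get $\phi(Y,\cdot)=0$. Then \eqref{e:last} gives $Yv\in\hat\K\subset\T$. Thus $\beta(R,R)=0$, which contradicts \eqref{e:iso}.

The converse follows from Proposition \ref{p:constr} and Lemma \ref{l:gen}.
\end{proof}

We finish by showing that genuine conformal pairs exist on compact manifolds.

\begin{corollary}\label{c:compact}
If $p+q<n$, there is a strongly genuine conformal pair of real analytic embeddings of $\mathbb S^n$ into $\R^{n+p}$ and $\R^{n+q}$. If $p=1$, the first embedding can be taken strictly convex.
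\end{corollary}

\begin{proof}
Let $h$ be the identity of $\R^{p,q}$ in orthonormal coordinates. Let $V=\R^{n+2}$, with coordinates $x^0,\dots,x^{n+1}$, and take $\Phi_x=\operatorname{diag}(x^i-x^0u_i)$. The triple is regular where $x^0\ne0$. It gives an analytic isometric pair $\{f_0,g_0\}$ of dimension $n+1$ with $\Sp(\beta)=W$, whose cone has nullity of constant dimension $n+2-p-q\geq3$.

Translate $f_0$ and $g_0$ so that both vanish at a given point, and multiply them by a large constant. As the constant grows, the section \eqref{e:ell} near that point is a sphere on which $f$ and $g$ converge smoothly to totally geodesic embeddings. By Lemma \ref{l:gen} the pair is strongly genuine. After stereographic projection from points off the limit spheres, both submanifolds are close to round spheres.
\end{proof}

\end{document}
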